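# Information flow and causality as unique notions for Markov dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang derived the rate of information flow between components of a dynamical system by freezing the source and comparing two entropies. We prove that no other answer is compatible with a few physical principles, none of which mentions entropy or freezing. For a source and a target, every rate that is additive and continuous in the dynamics, ignores variables the target does not feel, and is independent of coordinates is a constant multiple of Liang's. With further variables present and a natural rule for the unconfounded case, the possible rates form a two-dimensional space, spanned by Liang's flow and a synergy term. Requiring that flow imply statistical dependence removes the synergy. The classification holds for deterministic systems, for diffusions, and for systems with arbitrary jumps, to which we also extend the entropy derivation. The property of causality follows, together with its converse. Adding half the synergy closes the entropy budget for pairwise interactions, and no nonzero rate in the space closes it for triple interactions.

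## I. INTRODUCTION

Information flow is used to decide whether, and how strongly, one part of a system drives another. Many measures have been proposed, among them transfer entropy [1] and the flow of stochastic thermodynamics [2, 3]. They generally disagree, so one would like to know how much of any definition is a matter of choice.

Liang and Kleeman [4] based their measure on the equations of motion, and Liang [5] carried this program out in every dimension. For $d\mathbf x=\mathbf F\,dt+\mathbf B\,d\mathbf w$ with $(g_{ij})=\mathbf B\mathbf B^T$, he compared the entropy of $x_1$ with its counterpart when $x_2$ is frozen, and found

$$
T_{2\to1}=-\int\rho_{2|1}\frac{\partial (F_1\rho_{\setminus2})}{\partial x_1}\,d\mathbf x+\frac12\int\rho_{2|1}\frac{\partial^2 (g_{11}\rho_{\setminus2})}{\partial x_1^2}\,d\mathbf x. \tag{1}
$$

Here $\rho_{2|1}$ is the conditional density of $x_2$ given $x_1$, and $\rho_{\setminus2}$ is the density of all variables but $x_2$. He also proved the *property of causality*: $T_{2\to1}=0$ if $F_1$ and $g_{11}$ do not involve $x_2$.

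The formula has since been studied under changes of variables [6], extended to subsystems [7], and written with conditional expectations, which exposed synergy terms in the entropy budget [8]. Most recently it has been put in generator form [9] and carried to diffusions in Hilbert space [10]. All these works start from freezing, a step that van Leeuwen [11] has criticized and proposed to abandon. They show that (1) has good properties, but they do not exclude other formulas with the same properties.

In this study we determine all such formulas. The main result, Theorem II.1, shows that (1) is the only one up to a constant factor, and that it has only one extension to dynamics with jumps.

Our model is Chentsov's characterization of the Fisher metric [12], together with its version for diffeomorphisms by Bauer, Bruveris and Michor [13]. From the latter we borrow the idea of studying distributions invariant under volume-preserving vector fields. Characterizations are also known for information loss [14] and for the presence of flow in computational graphs [15]. We know of none for the rate (1).

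Section II states the result, and Sec. III classifies the invariant pairings on which it rests. Sections IV and V treat systems without and with further variables. Section VI returns to entropy for systems with jumps, and Sec. VII is a summary.

## II. THE QUESTION THAT FREEZING LEAVES OPEN

### A. Systems

Split the state at time $t$ into a *target* $x\in\mathbb R^d$, a *source* $s\in S$ and an *environment* $e\in E$. In (1) these are $x_1$, $x_2$ and $(x_3,\dots,x_n)$. The dimension $d$ is arbitrary. The spaces $S$ and $E$ are any standard Borel spaces, such as finite sets, Euclidean spaces or function spaces. If $E$ is a point, we say that there is no environment.

Let $C_b^\infty$ be the smooth functions of $x$ that are bounded with all their derivatives. Let $\|\varphi\|_k$ be the largest supremum norm of a derivative of order at most $k$.

An *ensemble* is a probability law $\mu=\rho(x)\,p_{se}(x)\,dx\,ds\,de$. Here $\rho$ is a smooth positive density, and $ds$, $de$ are $\sigma$-finite reference measures. The conditional density $p_{se}\in C_b^\infty$ is required to satisfy

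$$
\iint\|p_{se}\|_k\,ds\,de<\infty\quad\text{for all }k. \tag{2}
$$

Gaussian ensembles are reached by truncation in Sec. VI B. We write $p_s=\int p_{se}\,de$, $p_e=\int p_{se}\,ds$ and $\langle f\rangle=\int f\rho\,dx$.

A *mechanism* is the generator of the motion of the target,

$$
L_{se}\varphi=F\cdot\nabla\varphi+\tfrac12\, g:\nabla^2\varphi+\int\big[\varphi(x+z)-\varphi(x)-1_{|z|\le1}\,z\cdot\nabla\varphi\big]K(dz). \tag{3}
$$

The drift $F$, the matrix $g\ge0$ and the jump measure $K$ are Borel functions of $(x,s,e)$. We assume that $F$, $g$ and $\int\min(1,|z|^2)K(dz)$ are bounded. Apart from these bounds, (3) is the general form of a conservative Markov generator acting on smooth functions [16]. A mechanism that depends on neither $s$ nor $e$ is called *autonomous*.

We consider three classes: deterministic mechanisms ($g=0$, $K=0$), diffusions ($K=0$), and all mechanisms. Fix one class. A *system* is a pair $(\mu,L)$, and a *flow* is any real function $T(\mu,L)$ on the systems of that class. Two flows will be important:

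$$
\mathcal T=\iint\langle p_e\,L_{se}p_s\rangle\,ds\,de,\qquad
\mathcal Y=\iint\langle L_{se}(p_{se}-p_sp_e)\rangle\,ds\,de. \tag{4}
$$

Both integrals converge by (2), and neither depends on the reference measures. For a diffusion, integration by parts turns (1) into $\mathcal T$, which is the generator form given in [9]. We call $\mathcal Y$ the *synergy*. It is zero when there is no environment.

### B. Principles

**P1 (Superposition).** Mechanisms acting together contribute additively: $T(\mu,L+L')=T(\mu,L)+T(\mu,L')$. Moreover $T(\mu,L_n)\to T(\mu,L)$ if, for all $\varphi\in C_b^\infty$, we have $L_n\varphi\to L\varphi$ pointwise and $|L_n\varphi|\le M\|\varphi\|_2$ with one constant $M$.

**P2 (Relevance).** What the target does not feel may be discarded. If $L_{se}=L'_{\theta(s)\eta(e)}$ for Borel maps $\theta,\eta$, then $T(\mu,L)=T(\mu',L')$, where $\mu'$ is the law of $(x,\theta(s),\eta(e))$.

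**P3 (Covariance).** $T$ is unchanged when the target is described in new coordinates, by a diffeomorphism equal to the identity outside a compact set. It is also unchanged when $x$ is replaced by $(x,u)$ or $(u,x)$, with $u$ inert. This means that $u$ has a smooth positive density, is independent of $(x,s,e)$, does not move, and does not enter $L$.

**P4 (Unconfounded environment).** If $s$ and $e$ are independent given $x$, the environment may be averaged out. That is, $T$ equals the flow of the system $(x,s)$ with mechanism $\bar L_s=\int p_eL_{se}\,de$.

**P5 (No flow without dependence).** If $s$ and $x$ are independent, then $T=0$.

Under the hypothesis of P4, $\bar L$ is the mechanism that an observer of the pair $(x,s)$ would measure. P5 is the nonlinear form of the statement in [5] that causation implies correlation. The operations in P2–P4 preserve (2) and each of the three classes.

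### C. The answer

**Theorem II.1.** *In each of the three classes the following hold.*

*(i) A flow on the systems without environment satisfies P1–P3 if and only if $T=c\,\mathcal T$ for a constant $c$.*

*(ii) A flow satisfies P1–P4 if and only if $T=c\,\mathcal T+c'\,\mathcal Y$ for constants $c,c'$.*

*(iii) A flow satisfies P1–P5 if and only if $T=c\,\mathcal T$.*

Remark: The constants are the same for all dimensions, spaces and ensembles. The choice $c=1$ measures information in nats.

**Proof of sufficiency.** P1 follows from (2) and dominated convergence. For P2, integrate $p_s$, $p_e$ and $p_{se}$ over the fibres of $\theta$ and $\eta$ first. By (2), these integrations commute with $L'$. P3 holds because conditional densities transform as scalars in $x$ and do not depend on $u$.

If $p_{se}=p_sp_e$, then $\mathcal Y=0$ and $\mathcal T=\int\langle\bar L_sp_s\rangle\,ds$, which gives P4. If $p_s$ is constant in $x$, then $\mathcal T=0$, which is P5. □

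Necessity is proved in the next three sections.

## III. INVARIANT PAIRINGS

### A. Two lemmas

Let $O=\{(x,y)\in\mathbb R^d\times\mathbb R^d:x\ne y\}$. We call an autonomous mechanism *elementary* if it lies in the class under consideration and has one of the forms

$$
F\cdot\nabla,\qquad g:\nabla^2,\qquad J_k\varphi(x)=\int[\varphi(y)-\varphi(x)]\,k(x,y)\rho(y)\,dy,
$$

with $F,g\in C_c^\infty(\mathbb R^d)$, $k\in C_c^\infty(O)$, $g\ge0$ and $k\ge0$.

A function of $L$ that satisfies P1 is positively homogeneous. It therefore extends linearly to differences of mechanisms, and we use this extension freely.

**Lemma III.1.** *Let a function $R(L)$ satisfy P1. Suppose $R(1_A(s)1_C(e)L_0)=0$ for all Borel sets $A\subset S$, $C\subset E$ and all elementary $L_0$. Then $R=0$.*

**Proof.** For a probability density $h\in C_c^\infty$, put $J^h\varphi=\int\varphi h\,dy-\varphi$. Let $Q$ be one of $\partial_i$, $\partial_i\partial_j$, $J^h$, as far as the class allows. Let $V$ be the vector space of bounded Borel functions $b(x,s,e)$ with $R(bQ)=0$.

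Adding a fixed large multiple of the Laplacian or of $J^h$, where needed, turns a uniformly bounded sequence $b_nQ$ into a sequence of mechanisms. So $V$ is closed under bounded pointwise limits, by P1.

The space $V$ contains $f(x)1_A(s)1_C(e)$ for $f\in C_c^\infty$. Indeed, $f\partial_i$ and $f\partial_i\partial_j$ are differences of elementary mechanisms. For $f\ge0$, the mechanism $fJ^h$ is a limit of elementary ones, obtained by cutting the diagonal out of its kernel. Taking $f\to1$ shows that $V$ contains the constants. By the functional monotone class theorem, $V$ contains every bounded Borel function. Hence $R$ vanishes on all mechanisms without jumps.

Next take a pure jump mechanism of bounded rate. Divide $[-n,n]^d$ into cubes of side $1/n$. Let $b_j$ be the rate of jumps landing in the $j$th cube, and let $h_j$ be supported in that cube. Then $\sum_jb_jJ^{h_j}$ converges to the mechanism in the sense of P1, so $R$ vanishes on it.

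Finally, any mechanism (3) is the limit as $\varepsilon\to0$ of those with $K$ restricted to $|z|>\varepsilon$. Each of these is a sum of the two kinds just treated. □

Put $\xi_i=\arctan x_i$. These functions lie in $C_b^\infty$, and their differentials form a basis at every point.

**Lemma III.2.** *Let $d\ge2$, and let $W$ be $\mathbb R^d$ or $O$. Let $p\mapsto\omega_p$ be an additive map from $C_b^\infty$ to forms $\sum_i\omega_{p,i}\,dx_i$ whose coefficients are distributions on $W$. Suppose $\omega_p\wedge dp(x)=0$ wherever $dp(x)\ne0$. Then $\omega_p=a\,dp(x)$ for a distribution $a$ that does not depend on $p$.*

**Proof.** The hypothesis gives $\omega_{\xi_i}=a_i\,d\xi_i$. Applied to $\xi_i+\xi_j$, it gives $(a_i-a_j)\,d\xi_i\wedge d\xi_j=0$. So all the $a_i$ equal one distribution $a$.

Put $\omega'_p=\omega_p-a\,dp$. Then $\omega'_{p+N\xi_i}=\omega'_p$ for every integer $N$. On a bounded set, $p+N\xi_i$ has no critical point once $N$ is large, so $\omega'_p\wedge(dp+N\,d\xi_i)=0$ there. Subtracting these identities for $N$ and $N+1$ gives $\omega'_p\wedge d\xi_i=0$ for every $i$. Hence $\omega'_p=0$. □

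### B. Classification

**Theorem III.1.** *Suppose a real number $B_\rho(p,L)$ is given for every $d$, every $\rho$, every $p\in C_b^\infty$ and every autonomous $L$. Assume that it is additive in $p$, satisfies P1 in $L$, and satisfies P3 with $p$ transformed as a scalar. Then, with one constant $c$,*

$$
B_\rho(p,L)=c\,\langle Lp\rangle .
$$

Remark: Neither locality nor continuity in $p$ is assumed.

**Proof.** First fix $d\ge3$ and $\rho$. Distributions are paired with test functions through the measure $\rho\,dx$.

We begin by constructing symmetries. Near a point where $dp\ne0$ there are coordinates $z$ with $z_1=p$ and $\rho\,dx=dz$. To obtain them, complete $p$ to any chart, and replace the last coordinate by the integral of the density along it.

Given $j\ge2$, pick $l\ge2$ with $l\ne j$. For $\Theta$ with small support in the chart, set

$$
v=(\partial_l\Theta)\,\partial_j-(\partial_j\Theta)\,\partial_l .
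$$

The flow of $v$ preserves both $\rho\,dx$ and $p$. By P3 it leaves the functional $B(p,\cdot)$ invariant. Choosing $\Theta=z_l$ or $\Theta=z_1z_l$ near the point gives fields that are there equal to

$$
v=\partial_j\qquad\text{or}\qquad v=z_1\partial_j\qquad(j\ge2). \tag{5}
$$

*Step 1: drift.* By P1, $B(p,F\cdot\nabla)=\langle F\cdot\omega_p\rangle$ for $F\in C_c^\infty$, where $\omega_p$ is a one-form with distribution coefficients. Its Lie derivatives along the fields (5) vanish. In the coordinates $z$,

$$
\mathcal L_{z_1\partial_j}\omega_p=z_1\mathcal L_{\partial_j}\omega_p+\omega_{p,j}\,dz_1 .
$$

Thus $\omega_{p,j}=0$ for $j\ge2$, that is, $\omega_p\wedge dp=0$. Lemma III.2 gives $\omega_p=a\,dp$.

Now $\mathcal L_{\partial_j}\omega_p=0$ for $j\ge2$ says that $da\wedge dp=0$. Taking $p=\xi_1$ and $p=\xi_2$ yields $da=0$, so $a$ is a constant $c$.

Put $B'=B-c\langle Lp\rangle$. It has the same additivity, continuity and symmetries as $B$, and it vanishes on elementary drifts.

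*Step 2: diffusion.* Write $B'(p,g:\nabla^2)=\langle g:\Omega_p\rangle$ for symmetric $g\in C_c^\infty$. Under a change of coordinates, $g:\nabla^2$ transforms as a tensor up to an elementary drift, on which $B'$ vanishes. So $\Omega_p$ is a symmetric covariant tensor, and its Lie derivatives along the fields (5) vanish.

Dropping the index $p$, we have

$$
(\mathcal L_{z_1\partial_j}\Omega)_{mn}=z_1\partial_j\Omega_{mn}+\delta_{m1}\Omega_{jn}+\delta_{n1}\Omega_{mj},
$$

and also $\partial_j\Omega_{mn}=0$. Hence $\Omega_{jn}=0$ for all $j\ge2$ and all $n$. Wherever $dp\ne0$, the tensor $\Omega_p$ is therefore a multiple of $dp\otimes dp$.

Additivity in $p$ now forces $\Omega_p=0$. The tensor $\Omega_{\xi_1}+\Omega_{\xi_2}$ is a multiple of $(d\xi_1+d\xi_2)^{\otimes2}$, yet it has no mixed entry. So $\Omega_{\xi_1}=\Omega_{\xi_2}=0$, and

$$
\Omega_p=\Omega_{p+N\xi_1}=\Omega_{p+N\xi_2}.
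$$

On any ball, the covectors $dp+N\,d\xi_1$ and $dp+N\,d\xi_2$ are pointwise independent for large $N$. A multiple of the square of each must be zero.

*Step 3: jumps.* Write $B'(p,J_k)=\iint k\,\kappa_p\,\rho(x)\rho(y)\,dx\,dy$, with $\kappa_p$ a distribution on $O$. It is invariant when the flow of $v$ acts on $x$ and $y$ together.

Near $(x_0,y_0)\in O$ with $dp(x_0)\ne0$, use the fields $\partial_j$ of (5) at $x_0$, with support away from $y_0$. They give $d_x\kappa_p\wedge dp(x)=0$. The same argument applies to $y$, so Lemma III.2 yields

$$
d\kappa_p=\beta\,dp(x)+\alpha\,dp(y),
$$

where the distributions $\alpha,\beta$ do not depend on $p$.

Taking the exterior derivative gives $d\beta\wedge dp(x)+d\alpha\wedge dp(y)=0$. Choose $p=\xi_i$ near $x_0$ and $p=0$ near $y_0$, for $i=1,2$. This shows $d\beta=0$, and in the same way $d\alpha=0$. Since $O$ is connected, $\alpha$ and $\beta$ are constants, and

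$$
\kappa_p=\alpha p(y)+\beta p(x)+\gamma_p
$$

with a constant $\gamma_p$.

To find these constants we let the jumps become small. Take $0\le f\in C_c^\infty$ and a probability density $\zeta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with mean $w$. Put

$$
k_\varepsilon(x,y)\rho(y)=\varepsilon^{-1-d}f(x)\,\zeta\big((y-x)/\varepsilon\big).
$$

Then $J_{k_\varepsilon}\to f\,w\cdot\nabla$ in the sense of P1. By Step 1, the quantity

$$
B'(p,J_{k_\varepsilon})=\varepsilon^{-1}\big\langle f\,[(\alpha+\beta)p+\gamma_p]\big\rangle+\alpha\langle f\,w\cdot\nabla p\rangle+O(\varepsilon)
$$

must tend to zero. Both brackets therefore contribute zero for all $f$, $w$ and $p$. So $\alpha=0$ and $\beta p+\gamma_p=0$, which means $\kappa_p=0$.

*Step 4: the constant.* Steps 2 and 3 are needed only in the classes that contain such mechanisms. In every class, Lemma III.1 now gives $B_\rho=c(\rho)\langle Lp\rangle$ for $d\ge3$.

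Appending inert coordinates shows $c(\rho)=c(\rho\otimes\rho')=c(\rho')$ for any two densities in dimensions at least three. It also reduces the cases $d=1,2$ to $d=3$. □

## IV. SYSTEMS WITHOUT ENVIRONMENT

### A. Derivation

**Proof of necessity in Theorem II.1(i).** Let $p\in C_b^\infty$ with $0\le p\le1$, and let $L_0$ be autonomous. Define $B_\rho(p,L_0)$ as the flow of the system with

$$
S=\{0,1\},\qquad P(s=1\,|\,x)=p(x),\qquad L_s=sL_0 .
$$

For any ensemble and any Borel set $A\subset S$, principle P2 with $\theta=1_A$ gives

$$
T(\mu,1_AL_0)=B_\rho(p_A,L_0),\qquad p_A=P(s\in A\,|\,x). \tag{6}
$$

Apply (6) and P1 to a source with three states. We find $B(p+p')=B(p)+B(p')$ whenever $p,p'\ge0$ and $p+p'\le1$. Hence $B$ extends uniquely to an additive function of $p\in C_b^\infty$: put $B(p)=NB(p/N)$ for $p\ge0$ and large $N$, and then take differences.

The extension inherits P1 and P3. By Theorem III.1, the right side of (6) is

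$$
c\langle L_0p_A\rangle=c\,\mathcal T(\mu,1_AL_0).
$$

Lemma III.1, applied to $T-c\,\mathcal T$, completes the proof. □

### B. Comparison with other measures

The theorem shows where the familiar measures part from Liang's. The transfer entropy rate of a diffusion is quadratic in the drift, so it violates P1.

The thermodynamic flow [2, 3] is $\int\langle p_sL_s\log p_s\rangle\,ds$. It agrees with $\mathcal T$ for deterministic mechanisms. When $L$ is the Laplacian, however, it equals $-\int\langle|\nabla p_s|^2/p_s\rangle\,ds$, although the source plays no part in the dynamics. This violates P2.

## V. SYSTEMS WITH AN ENVIRONMENT

### A. Derivation

**Proof of necessity in Theorem II.1(ii) and (iii).** Let $c$ be the constant from part (i), and put $R=T-c\,\mathcal T$. Then $R$ satisfies P1–P4 and vanishes when there is no environment.

Fix $\rho$ and an autonomous $L_0$. For Borel sets $A\subset S$ and $C\subset E$, put

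$$
p=P(A\,|\,x),\qquad q=P(C\,|\,x),\qquad \delta=P(A\times C\,|\,x)-pq .
$$

By P2, $R(\mu,1_A1_CL_0)$ depends only on these three functions. Call it $H(p,q,\delta)$. By P4,

$$
H(p,q,0)=0. \tag{7}
$$

By P1, $H$ is additive when $A$ or $C$ is divided into disjoint parts. We show that $H$ depends on $\delta$ alone.

We shall construct ensembles using the following elementary fact. States of probabilities $a_i$, with $\sum a_i=1$, can be given covariances $\epsilon_i$ with an event of probability $r$ exactly when

$$
\sum_i\epsilon_i=0,\qquad -a_ir\le\epsilon_i\le a_i(1-r). \tag{8}
$$

Indeed, the joint probabilities are $a_ir+\epsilon_i$ and $a_i(1-r)-\epsilon_i$. All probabilities here are conditional on $x$. Note also that $|\delta|\le\min(p,q,\tfrac14)$.

First halve $A$ and $C$ by means of two independent fair coins, one added to the source and one to the environment. This gives

$$
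H(p,q,\delta)=4H(\tfrac p2,\tfrac q2,\tfrac\delta4).
$$

Next take three source states with probabilities $\frac p2,\frac{1-p}2,\frac12$. Give them covariances $\frac\delta4,0,-\frac\delta4$ with an environmental event of probability $\frac q2$. Condition (8) holds because $-pq\le\delta\le\min(p,q)$ and $|\delta|\le\frac14$. Merging the first two states and using (7), we obtain

$$
H(\tfrac p2,\tfrac q2,\tfrac\delta4)=H(\tfrac12,\tfrac q2,\tfrac\delta4).
$$

Now exchange the roles. Take three environmental states with probabilities $\frac q2,\frac{1-q}2,\frac12$, and give them the same covariances with a source event of probability $\frac12$. Condition (8) holds because $|\delta|\le q\le1$. Merging as before, we reach

$$
H(p,q,\delta)=4D(\delta/4),\qquad D(\delta):=H(\tfrac12,\tfrac12,\delta).
$$

The case $p=q=\frac12$ shows $D(\delta)=4D(\delta/4)$ for $|\delta|\le\frac14$. Therefore $H(p,q,\delta)=D(\delta)$.

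The function $D$ is additive. For $|\delta|,|\delta'|\le\frac18$, condition (8) allows source states of probabilities $\frac14,\frac14,\frac12$ with covariances $\delta,\delta',-\delta-\delta'$ with an event of probability $\frac12$. Merging the first two gives $D(\delta+\delta')=D(\delta)+D(\delta')$. So the rule $D(\delta)=ND(\delta/N)$, for large $N$, extends $D$ additively to $C_b^\infty$.

As a function of $(\rho,\delta,L_0)$, the extension inherits P1 and P3 from $R$. Theorem III.1 gives

$$
R(\mu,1_A1_CL_0)=c'\langle L_0\delta\rangle=c'\,\mathcal Y(\mu,1_A1_CL_0).
$$

By Lemma III.1, $R=c'\mathcal Y$. This proves (ii).

For (iii), take a binary source and a binary environment with $p=q=\frac12$. Choose $\delta$ and $L_0$ with $\langle L_0\delta\rangle\ne0$. Then $s$ is independent of $x$, while $T=c'\langle L_0\delta\rangle$. So P5 forces $c'=0$. □

### B. Properties

**Theorem V.1 (Property of causality and its converse).** *Let $T$ be a flow that satisfies P1–P4, with $c\ne0$.*

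*(a) If $L_{se}$ does not depend on $s$, then $T(\mu,L)=0$ for every ensemble.*

*(b) Suppose $L_{se}\varphi$ is continuous in $x$ for every $\varphi\in C_b^\infty$. If $T(\mu,L)=0$ for every ensemble, then $L_{se}$ does not depend on $s$.*

*If $S$ and $E$ are Euclidean and $L\varphi$ is jointly continuous, it suffices in (b) to consider ensembles with smooth densities.*

**Proof.** For (a), integrate over $s$ first in (4). We have $\int p_s\,ds=1$, $L1=0$ and $\int(p_{se}-p_sp_e)\,ds=0$.

For (b), fix $e=e_0$, and let $s$ equal $s_1$ with conditional probability $p(x)$ and $s_0$ otherwise. Then $\mathcal Y=0$, and

$$
T=c\,\langle(L_{s_1e_0}-L_{s_0e_0})p\rangle .
$$

If this vanishes for every $\rho$, then $L_{s_1e_0}p=L_{s_0e_0}p$. Every $\varphi\in C_b^\infty$ is an affine function of some admissible $p$, so the two operators coincide. For the last assertion, replace the point masses by smooth bumps and let their width tend to zero. □

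**Proposition V.1.** *None of P1–P5 can be omitted from Theorem II.1(iii).*

**Proof.** Each flow in the table satisfies the other four principles and is not a constant multiple of $\mathcal T$.

| Principle omitted | Flow |
|---|---|
| P1 | $\lvert\mathcal T\rvert$ |
| P2 | $\tau\,\mathcal T$, with $\tau$ the total variation distance from the law of $(x,s)$ to the product of its marginals |
| P3 | $\mathcal T(\mu,\exp(-\lvert x\rvert^2)L)$ |
| P4 | $\iint\langle p_e\rangle\langle L_{se}p_s\rangle\,ds\,de$ |
| P5 | $\mathcal Y$ |

The verifications are the same as in the proof of sufficiency. □

### C. Application: the entropy budget

Let the target be driven by variables $x_j$, $j\in I$, and take the reference measure in (2) to be a product over $j$. For $J\subset I$, let $T_J$ be the flow from the group $J$, with the other drivers as environment. We normalize $c=1$.

Then $T_I$ is the whole entropy change attributed to the drivers. We say that the *budget closes* if

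$$
\sum_{j\in I}T_j=T_I .
$$

Pires, Docquier and Vannitsem [8] showed that this fails for Liang's flow in nonlinear systems, and called the remainder synergetic. The classification tells us how far the failure can be repaired.

Call a mechanism *pairwise* if

$$
L=\sum_jL^j+\sum_{j<k}F^{jk}\cdot\nabla ,
$$

where $L^j$ depends on no driver but $x_j$, and $F^{jk}$ on none but $x_j$ and $x_k$. Boundedness aside, every quadratic model with additive noise has this form.

**Theorem V.2.** *Among the flows that satisfy P1–P4 with $c=1$, exactly one closes the budget for all pairwise mechanisms, namely $\mathcal T+\frac12\mathcal Y$. None closes it for all deterministic systems with three drivers.*

**Proof.** By P1 we may treat each term of $L$ separately. By P2 we may discard the drivers that do not enter it, and by Theorem V.1 their own flows are zero. For the term $L^j$ this gives $T_j=T_I$.

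For the term $F^{jk}\cdot\nabla$, write $s=x_j$ and $e=x_k$. The Leibniz rule gives

$$
T_I=\iint\langle F^{jk}\cdot\nabla p_{se}\rangle\,ds\,de=\mathcal T_j+\mathcal T_k+\mathcal Y .
$$

Since $\mathcal Y$ is symmetric in $s$ and $e$, we have $T_j+T_k=\mathcal T_j+\mathcal T_k+2c'\mathcal Y$. So $c'=\frac12$ closes the budget.

Now take $r\ge2$ drivers with values $\pm1$. Let their conditional probabilities be $2^{-r}[1+\delta(x)\prod_jx_j]$, and let the drift be $f(x)\prod_jx_j$, with $\langle f\cdot\nabla\delta\rangle\ne0$. Every proper subset of the drivers is uniformly distributed and independent of $x$. Thus

$$
\mathcal T_j=0,\qquad \mathcal Y_j=T_I=\langle f\cdot\nabla\delta\rangle .
$$

The budget closes only if $rc'=1$. The case $r=2$ forces $c'=\frac12$, and the case $r=3$ forces $c'=\frac13$. □

Remark: Beyond pairwise mechanisms, the budget can be closed by the Shapley value [17] of the set function $J\mapsto\mathcal T_J$. This value retains the property of causality, because P2 gives $\mathcal T_{J\cup\{j\}}=\mathcal T_J$ when $x_j$ does not enter $L$. It escapes Theorem V.2 because it depends on how the environment is divided into variables.

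## VI. SYSTEMS WITH JUMPS

### A. Derivation from entropy

Theorem II.1 singles out $\mathcal T$ for systems with jumps, which are not covered in [5]–[10]. We now check that freezing gives the same answer.

Let the target advance for a time $h$ to a point $y$, with $(s,e)$ held at their initial values as in the difference scheme of [5]. Let $f_h$ be the density of $y$. Let $f_h^s$ be its density when the source is set to $s$ and $(x,e)$ is drawn from its own marginal law. The one-step flow of [5] is then

$$
T_h=\mathbb E\log\frac{f_h^s(y)}{f_h(y)},
$$

where the expectation is over the actual joint law of $(y,s)$. We make two hypotheses.

**H1.** Each $L_{se}$ generates a Markov semigroup $P_h^{se}$, measurable in $(s,e)$, that preserves $C_b^\infty$. For $\psi\in C_b^\infty$, the norm $\|P_t\psi\|_2$ is locally bounded in $t$, and $P_h\psi=\psi+\int_0^hLP_t\psi\,dt$.

**H2.** There are operators $L_{se}^\dagger$ on $C_b^\infty$ with $\langle\varphi L\psi\rangle=\langle\psi L^\dagger\varphi\rangle$ and $\|L^\dagger\varphi\|_k\le M_k\|\varphi\|_{k+2}$, uniformly in $(s,e)$.

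For example, both hold under the following conditions:

- $F$ and a square root of $g$ have uniformly bounded $x$-derivatives of all orders.
- $K$ depends only on $(s,e)$ and is carried by the unit ball. Its total mass may be infinite.
- All derivatives of $\log\rho$ of positive order are bounded, as for a Student density.

In this case H1 expresses the smooth dependence of a jump diffusion on its starting point [18]. H2 follows from $L^\dagger\varphi=\rho^{-1}L^*(\rho\varphi)$ and Taylor's formula, where $L^*$ is the adjoint for Lebesgue measure.

**Theorem VI.1.** *Under H1 and H2, $T_h=h\,\mathcal T+O(h^2)$ as $h\to0$.*

**Proof.** The hypotheses give

$$
\langle\varphi P_h\psi\rangle=\langle\varphi\psi\rangle+\int_0^h\langle(L^\dagger\varphi)P_t\psi\rangle\,dt. \tag{9}
$$

For $\varphi=1$ and $\psi\ge0$, Gronwall's inequality yields $\langle P_h\psi\rangle\le e^{M_0h}\langle\psi\rangle$. Iterating (9) once, we get for $\psi\ge0$ and $h\le1$

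$$
\big|\langle\varphi P_h\psi\rangle-\langle(\varphi+hL^\dagger\varphi)\psi\rangle\big|\le Mh^2\|\varphi\|_4\langle\psi\rangle .
$$

So one step carries the density $\rho\varphi$ to $\rho\,[\varphi+hL^\dagger\varphi+O(h^2\|\varphi\|_4)]$, with a uniform error.

Apply this to $\varphi=p_{se}$ and to $\varphi=p_e$, and integrate using (2). Uniformly in $(y,s)$,

$$
\frac{f_h}{\rho}=1+ha+O(h^2),\qquad \frac{f_h^s}{\rho}=1+ha_s+O(h^2),
$$

where the functions $a=\iint L_{se}^\dagger p_{se}\,ds\,de$ and $a_s=\int L_{se}^\dagger p_e\,de$ are bounded.

Likewise, the joint density of $(y,s)$ is $\rho\,[p_s+O(h\,m_s)]$, where $m_s=\int\|p_{se}\|_4\,de$ is integrable in $s$. Therefore

$$
T_h=h\int\langle p_s(a_s-a)\rangle\,ds+O(h^2).
$$

We have $\langle a\rangle=0$ because $L1=0$. By H2, $\int\langle p_sa_s\rangle\,ds=\mathcal T$. □

### B. Application: Gaussian ensembles

Gaussian ensembles and linear drifts violate our boundedness assumptions, but Theorem II.1 determines their flow too. Let $\chi_n$ be the indicator of $\{|x|,|s|,|e|\le n\}$. Suppose a flow satisfying P1–P5 with $c=1$ is extended to nondegenerate Gaussian ensembles and locally bounded coefficients. Suppose also that the extension satisfies P2 and $T(\mu,L)=\lim_nT(\mu,\chi_nL)$.

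For the mechanism $\chi_nL$, P2 lets us merge all $|s|>n$ into one state, and likewise all $|e|>n$. The resulting ensemble satisfies (2), since Gaussian conditional densities have uniformly bounded $x$-derivatives. Hence $T=\mathcal T$ whenever the integral (4) converges absolutely.

Consider a linear drift $A_{11}x+A_{12}s+A_{13}e$ with additive Lévy noise. Terms free of $s$ integrate to zero. With covariance blocks $\Sigma_{ij}$, we are left with

$$
\mathcal T=\big\langle\nabla\cdot\big(A_{12}\,\mathbb E[s\,|\,x]\big)\big\rangle=\operatorname{tr}\big(A_{12}\Sigma_{21}\Sigma_{11}^{-1}\big).
$$

So the known linear formula [5, 9] is also forced by the principles.

A source can act through jumps alone. Let $x$ and $s$ be scalars, and let $x$ jump by $z$ at the rate $\lambda(s)\nu(dz)$. Take $\lambda(s)=\exp(\vartheta s)$, and let $\nu$ be a finite measure with compact support.

Put $b=\vartheta\sigma_{12}/\sigma_{11}$, where $(\sigma_{ij})$ is the covariance matrix of $(x,s)$. The function $\Lambda(x)=\mathbb E[\lambda\,|\,x]$ satisfies $\Lambda(x+z)=e^{bz}\Lambda(x)$, so

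$$
\mathcal T=\int\langle\Lambda(\cdot+z)-\Lambda\rangle\,\nu(dz)=\mathbb E[\lambda]\int(e^{bz}-1)\,\nu(dz).
$$

If the jumps are replaced by a drift and a diffusion with the same first two moments, formula (1) gives

$$
\mathbb E[\lambda]\int\big(bz+\tfrac12b^2z^2\big)\,\nu(dz).
$$

For unit jumps and $b<-2$, this is positive while $\mathcal T$ is negative. The diffusion approximation can thus give the wrong sign for the flow.

## VII. SUMMARY

We have determined all instantaneous rates of information flow that obey superposition, relevance and covariance and that allow an unconfounded environment to be averaged out. For deterministic, diffusive and jump dynamics alike, they are

$$
T=c\iint\langle p_e\,L_{se}p_s\rangle\,ds\,de+c'\iint\langle L_{se}(p_{se}-p_sp_e)\rangle\,ds\,de .
$$

If flow is to imply statistical dependence, then $c'=0$, and Liang's formula is the only one up to a constant. If the entropy budget is to close for pairwise interactions, then $c'=c/2$. A nonzero flow cannot meet both demands. For $c\ne0$ and continuous coefficients, the flow vanishes in every ensemble exactly when the source is absent from the target's law of motion.

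The classification concerns continuous time and targets with a smooth positive density. Discrete mappings and finite-state targets are not covered. The entropy derivation for jumps was proved under H1 and H2, and for Gaussian ensembles we obtained the formula from the principles and truncation.

## References

[1] T. Schreiber, Phys. Rev. Lett. **85**, 461 (2000).

[2] A. E. Allahverdyan, D. Janzing and G. Mahler, J. Stat. Mech. P09011 (2009).

[3] J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).

[4] X. S. Liang and R. Kleeman, Phys. Rev. Lett. **95**, 244101 (2005).

[5] X. S. Liang, *Information flow and causality as rigorous notions ab initio*, Phys. Rev. E **94**, 052201 (2016); arXiv:1503.08389.

[6] X. S. Liang, Chaos **28**, 075311 (2018).

[7] X. S. Liang, *The causal interaction between the subnetworks of a complex network*, arXiv:2112.14160.

[8] C. Pires, D. Docquier and S. Vannitsem, *A general theory to estimate information transfer in nonlinear systems*, Physica D **458**, 133988 (2024); arXiv:2307.10623.

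[9] K. Huang, X. S. Liang and A. Navarra, *Koopman estimation of Liang-Kleeman information flow for nonlinear stochastic systems*, arXiv:2612.24083.

[10] K. Huang and X. S. Liang, *Information flow within infinite-dimensional systems*, arXiv:2612.25895.

[11] P. J. van Leeuwen, *Information flow in geophysical systems*, arXiv:2601.01795.

[12] N. N. Chentsov, *Statistical Decision Rules and Optimal Inference* (American Mathematical Society, 1982).

[13] M. Bauer, M. Bruveris and P. W. Michor, Bull. London Math. Soc. **48**, 499 (2016).

[14] J. C. Baez, T. Fritz and T. Leinster, Entropy **13**, 1945 (2011).

[15] P. Venkatesh, S. Dutta and P. Grover, IEEE Trans. Inf. Theory **66**, 5456 (2020).

[16] Ph. Courrège, Séminaire Brelot–Choquet–Deny, Théorie du Potentiel **10**, exposé 2 (1965–66).

[17] L. S. Shapley, in *Contributions to the Theory of Games II* (Princeton University Press, 1953), p. 307.

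[18] H. Kunita, *Stochastic Flows and Jump-Diffusions* (Springer, 2019).
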